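\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\R{\mathbb R}
\newcommand\p{\partial}
\newcommand\g{\gamma}
\newcommand\oo{\omega}
\newcommand\ve{\varepsilon}
\newcommand\z{\zeta}
\newcommand\dac{\bar d^{\,\mathrm{ac}}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\begin{document}

\title{On the exact regularity in Royden's theorem\\
for almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how regular an almost complex structure must be for its Kobayashi pseudodistance to be the integrated form of the Kobayashi--Royden pseudonorm. The exact condition on the modulus of continuity is the Dini condition in real dimension at least four, and the square Dini condition on surfaces. In particular the coincidence theorem holds for all H\"older structures, although their pseudonorm need not be upper semicontinuous. For these structures we also find the optimal smoothness of the paths.
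\end{abstract}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

The pseudodistance $d_M$, which goes back to Kobayashi's paper \cite{Ko} of 1967, measures chains of disks in a complex manifold $M$. If $d_\D$ is the distance of the metric $|d\z|/(1-|\z|^2)$ on the unit disk, then
$$
d_M(p,q)=\inf\sum_{k=1}^m d_\D(a_k,b_k),
$$
where $u_k:\D\to M$ are holomorphic, $u_1(a_1)=p$, $u_k(b_k)=u_{k+1}(a_{k+1})$ and $u_m(b_m)=q$. Royden \cite{Ro} showed that $d_M$ equals the length pseudodistance $\bar d_M$ of a pseudonorm $F_M$ on the tangent bundle. Kruglikov and Overholt \cite{KO} carried $d_M$ over to almost complex manifolds $(M,J)$, see also \cite{De}, and Kruglikov \cite{Kr1,Kr2} proved the coincidence theorem $d_M=\bar d_M$ for sufficiently smooth $J$.

These proofs rest on the upper semicontinuity of $F_M$. Ivashkovich and Rosay \cite{IR} established it for $J\in C^{1,\alpha}$, which is the weakest hypothesis for the coincidence theorem that we know in the literature. For H\"older structures the method breaks down. Semicontinuity can fail for $J\in C^{1/2}$ by Ivashkovich, Pinchuk and Rosay \cite{IPR}, and in every class $C^\alpha$, $\alpha<1$, by Coffman and Pan \cite{CP}.

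Our aim is to find the exact range of the coincidence theorem. Let $\bar d_M$ be defined by piecewise $C^1$ paths, and let $\oo$ be any concave modulus of continuity. The main result (Theorem~\ref{main}) is that \emph{the equality $d_M=\bar d_M$ holds for all structures with modulus $\oo$ on manifolds of real dimension $2n$ if and only if}
$$
\int_0^1\frac{\oo(t)}t\,dt<\infty\quad\text{when }n\ge2,
\qquad
\int_0^1\frac{\oo(t)^2}t\,dt<\infty\quad\text{when }n=1 .
$$
If the condition fails, $\bar d_M$ can be degenerate while $d_M$ is a complete distance.

On the way we show that for any continuous $J$ semicontinuity can be replaced by local boundedness of $F_M$. In real dimension at most four, with absolutely continuous paths, finiteness of $F_M$ is enough (Theorem~\ref{coin}). Finally, for $J\in C^\alpha$ one may use paths of class $C^{1,\alpha}$, but in general no smoother ones (Theorem~\ref{paths}).

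\chapter{The pseudonorm of a continuous structure}

Let $M^{2n}$ be a connected smooth manifold without boundary and $J$ a continuous almost complex structure on it. A \emph{modulus} is a continuous nondecreasing concave function $\oo:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We write $J\in C^{0,\oo}$ if $|J(x)-J(y)|\le C\oo(|x-y|)$ locally in charts. The two conditions displayed above are called the \emph{Dini} and the \emph{square Dini} conditions. We put $\D_r=\{|\z|<r\}$ and $e=1\in T_0\D$. For a disk $B\subset\C$ we write
$$
[h]_B=\Bigl(\frac1{|B|}\int_B|h|^4\Bigr)^{1/4}.
$$

A \emph{pseudoholomorphic disk}, or simply a disk in $M$, is a continuous map $u:\D\to M$ of class $W^{1,2}_{\rm loc}$ with $u_y=J(u)u_x$ almost everywhere. Such a map lies in $W^{1,s}_{\rm loc}$ for all $s<\infty$, and in $C^{1,\alpha}$ if $J\in C^\alpha$, $0<\alpha<1$ (see \cite[\S1.d]{IR}). In particular it is differentiable almost everywhere. We define $d_M$ by chains of these disks. In a chart where $J$ is close to the standard structure $J_0$ the equation reads
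$$
\bar\p u=A(u)\,\overline{\p u},
$$
where the matrix $A$ is a smooth function of $J$ vanishing at $J_0$.

\begin{dfn}
For $v\in T_pM$ let $F_M(v)\in[0,\infty]$ be the infimum of $1/r$ over all $r>0$ for which some disk $u$ is differentiable at $0$ and has $u(0)=p$, $du(0)e=rv$. The length of a path is
$$
L(\g)=\int F_M(\dot\g(t))\,dt,
$$
understood, as in \cite{IR}, as an upper integral. We denote by $\bar d_M(p,q)$ the infimum of $L(\g)$ over piecewise $C^1$ paths from $p$ to $q$, and by $\dac_M(p,q)$ the infimum over absolutely continuous paths.
\end{dfn}

For H\"older structures this is the usual pseudonorm. It is homogeneous, so $L$ does not change when we pass to the parametrization by arc length in a chart. Composing with automorphisms of $\D$ we get
\begin{equation}\label{schwarz}
F_M(du(\z)\xi)\le\frac{|\xi|}{1-|\z|^2}
\end{equation}
at every point $\z$ where a disk $u$ is differentiable.

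At such a point $du$ is complex linear. Indeed, let $\z=0$, $u(0)=0$ and $A(0)=0$. The maps $u_\ve(\z)=u(\ve\z)/\ve$ converge locally uniformly to $du(0)$ and satisfy $|\bar\p u_\ve|\le o(1)|\p u_\ve|$. By the Caccioppoli inequality they are bounded in $W^{1,2}_{\rm loc}$, so the limit is holomorphic.

We call $F_M$ \emph{locally bounded} if $F_M(v)\le C_K|v|$ over every compact set $K\subset M$, for a Riemannian norm $|\cdot|$.

\begin{prop}\label{exist}
{\rm(i)} The pseudodistance $d_M$ is finite and continuous.

{\rm(ii)} If $J\in C^{0,\oo}$ with a Dini modulus $\oo$, then $F_M$ is locally bounded.
\end{prop}

\begin{proof}
We use the fixed point method of Nijenhuis and Woolf \cite{NW}, with integral norms in place of H\"older norms. Let $T$ be the Cauchy transform on $L^4=L^4(\D,\C^n)$ and $S=\p T$. Then $\bar\p T=\id$, the operator $S$ is bounded on $L^4$, and $T:L^4\to C(\overline\D)$ is compact.

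Take a chart centered at $p$, containing the ball $|z|\le2$, with $A(0)=0$. Put
$$
\sigma_j=2\sup\{|A(z)|:|z|\le2^{1-j}\},\qquad j\ge0 .
$$
A dilation of the chart makes $\sigma_0$ as small as we wish. In case (ii) it makes $\sum\sigma_j$ as small as we wish, uniformly for $p$ in a compact set.

In each case we shall choose a closed bounded convex set $\mathcal K\subset L^4$ and maps $u_g$, $g\in\mathcal K$, with $\bar\p u_g=g$. Weak convergence in $\mathcal K$ will imply uniform convergence of $u_g$ and weak convergence of $\p u_g$. Thus $\Theta(g)=A(u_g)\overline{\p u_g}$ is weakly continuous. If $\Theta(\mathcal K)\subset\mathcal K$, the Schauder--Tychonoff theorem gives a fixed point $g$, and then $u_g$ is pseudoholomorphic.

(i) Fix $\tau\in(0,1)$ and put
$$
u_g(\z)=Tg(\z)-Tg(0)+\frac\z\tau\bigl(q-Tg(\tau)+Tg(0)\bigr),
$$
so that $u_g(0)=0$, $u_g(\tau)=q$. There is $\delta=\delta(\tau)>0$ such that $|q|\le\delta$ and $\|g\|_4\le\delta$ imply $\|u_g\|_\infty+\|\p u_g\|_4\le1$. If $\sigma_0\le\delta$, then $\Theta$ preserves the ball $\mathcal K=\{\|g\|_4\le\delta\}$. Hence $d_M(p,q)\le\artanh\tau$ for all $q$ near $p$. Since $\tau$ is arbitrary and $M$ is connected, the triangle inequality gives (i).

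(ii) Write $[h]_j$ for $[h]_B$ with $B=\D_{2^{-j}}$, and let
$$
\mathcal K=\{g:[g]_j\le\sigma_j\text{ for all }j\ge0\}.
$$
Let $g_j$ be the part of $g$ on the annulus $2^{-j-1}<|\z|\le2^{-j}$. The kernel of $S$ shows that $|Sg_j(0)|\le C\sigma_j$ and that $|D Sg_j|\le C2^j\sigma_j$ on $\D_{2^{-j-2}}$. Using this for $i\ge j+2$, and the boundedness of $S$ for $i\le j+1$, we get
$$
[Sg_j-Sg_j(0)]_i\le C\sigma_j\min(1,2^{j-i}).
$$
For a unit vector $v$ put
$$
u_g(\z)=\z v+Tg(\z)-Tg(0)-\z\sum_jSg_j(0).
$$
The series converges uniformly on $\mathcal K$, so $u_g$ depends on $g$ as required. Let $\ve_i=\sum_j\sigma_j\min(1,2^{j-i})$. Then $\ve_i\le\sum\sigma_j$ and $\ve_i\to0$. Summation over $j$ and Morrey's inequality give
$$
[\p u_g-v]_i+[\bar\p u_g]_i\le C\ve_i,
\qquad
|u_g(\z)-\z v|\le C\ve_i2^{-i}\quad\text{for }|\z|\le2^{-i}.
$$
In particular $u_g$ is differentiable at $0$ and $du_g(0)e=v$. If $\sum\sigma_j$ is small, then $[\p u_g]_i\le2$ and $|u_g|\le2^{1-i}$ on $\D_{2^{-i}}$, whence $[\Theta(g)]_i\le\sigma_i$. So $F_M(v)\le1$ for the unit vectors at $p$ of the dilated chart, which proves (ii).
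\end{proof}

For distinct $a,b\in\C$ and $|s|<1$ let $\Gamma_s$ be the broken line with vertices $a$, $\frac{a+b}2+is(b-a)$, $b$. It lies in the disk $B=B(a,2|b-a|)$.

\begin{prop}\label{aver}
{\rm(i)} For every Borel function $h\ge0$ and $0<\delta<1$,
$$
\frac1{2\delta}\int_{-\delta}^\delta\Bigl(\int_{\Gamma_s}h\,|d\z|\Bigr)ds\le\frac C\delta\,|b-a|\,[h]_B .
$$
In particular a set of zero area meets almost every $\Gamma_s$ in zero length.

{\rm(ii)} For every continuous $J$ we have $\dac_M\le d_M$.
\end{prop}

\begin{proof}
In polar coordinates about $a$ and $b$ the left side of (i) is at most
$C\delta^{-1}\int_Bh(\z)(|\z-a|^{-1}+|\z-b|^{-1})$. Now apply H\"older's inequality.

Let $u$ be a disk and $\overline B\subset\D$. Take smooth maps $u_k\to u$ uniformly on $B$ with $\sum[Du_k-Du]_B<\infty$. By (i) the derivatives of $u_k$ along almost every $\Gamma_s$ converge in $L^1$. So for almost every $s$ the path $u\circ\Gamma_s$ is absolutely continuous, and $u$ is differentiable at almost every point of $\Gamma_s$. By \eqref{schwarz}, $L(u\circ\Gamma_s)$ does not exceed the Poincar\'e length of $\Gamma_s$. To get (ii), divide the geodesics of a chain into short arcs and replace each arc by such a line with small $s$.
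\end{proof}

\chapter{Coincidence without semicontinuity}

\begin{thm}\label{coin}
Let $J$ be continuous.

{\rm(i)} If $F_M$ is locally bounded, then $d_M=\bar d_M=\dac_M$. This is so for every $J\in C^{0,\oo}$ with a Dini modulus $\oo$.

{\rm(ii)} If $n\le2$ and $F_M$ is finite, then $d_M=\dac_M$.
\end{thm}

\begin{proof}
(i) We first show that $d_M$ is locally Lipschitz. Suppose that $F_M(v)<C|v|$ for all $v\ne0$ over a coordinate ball, and let $x,y$ lie in the concentric ball of a quarter of its radius. By Proposition~\ref{exist}(i) the function
$$
z\mapsto d_M(x,z)+C|z-y|
$$
attains its minimum on the ball $|z-y|\le|x-y|$. Assume that this happens at $z\ne y$, and put $v=(y-z)/|y-z|$. There is a disk with $u(s)=z+rsv+o(s)$ and $Cr>1$. For small $s>0$ the point $u(s)$ is closer to $y$ than $z$ is. Replacing $z$ by $u(s)$ changes the function by at most $s-Crs+o(s)<0$, a contradiction. So the minimum is at $y$, and comparison with $z=x$ gives
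\begin{equation}\label{lip}
d_M(x,y)\le C|x-y| .
\end{equation}

Next we differentiate the distance along a path, as is usual for locally Lipschitz pseudodistances (cf.\ \cite{Ve}). Let $\g:[0,1]\to M$ be absolutely continuous. By \eqref{lip} so is $f(t)=d_M(\g(0),\g(t))$. Let $f$ and $\g$ be differentiable at $t$, and let $u$ be a disk with $u(0)=\g(t)$, $du(0)e=r\dot\g(t)$. Then $u(s/r)-\g(t+s)=o(s)$, and by \eqref{lip}
$$
|f(t+s)-f(t)|\le d_\D(0,s/r)+d_M\bigl(u(s/r),\g(t+s)\bigr)=|s|/r+o(s).
$$
Thus $|f'|\le F_M(\dot\g)$ almost everywhere and $f(1)\le L(\g)$. Together with Proposition~\ref{aver}(ii) this gives $d_M=\dac_M\le\bar d_M$.

It remains to approximate an absolutely continuous path $\g$, which we may assume to lie in a chart. There are $C^1$ paths $\g_k\to\g$ in $W^{1,1}$ which agree with $\g$, together with their derivatives, outside sets $E_k$ of measure tending to zero \cite[\S6.6.3]{EG}. Then
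$$
L(\g_k)\le L(\g)+C\int_{E_k}|\dot\g_k|=L(\g)+o(1),
$$
and the endpoints are corrected by segments of length $o(1)$. Hence $\bar d_M\le\dac_M$. The last assertion of (i) follows from Proposition~\ref{exist}(ii).

(ii) Let $n=2$. In place of \eqref{lip} we use the fact that transversal disks with close centers intersect. We work in a chart and give $\C^2$ the norm $\|(\z,\xi)\|=|\z|+|\xi|$. Let $N:\C^2\to\R^4$ be an invertible real linear map with rational matrix, and let $\eta,\rho\in(0,1)$ be rational. Denote by $X=X(N,\eta,\rho)$ the set of points $x$ which admit disks $u_x,\tilde u_x$ with
$$
\|N^{-1}(u_x(\z)-x)-(\z,0)\|\le\eta|\z|,\qquad
\|N^{-1}(\tilde u_x(\z)-x)-(0,\z)\|\le\eta|\z|
$$
for $|\z|\le\rho$.

Let $x,x'\in X$ and $h=N^{-1}(x'-x)$, and suppose that $R=\|h\|/(1-\eta)\le\rho$. The equation $u_x(\z)=\tilde u_{x'}(-\xi)$ has the form $(\z,\xi)=h+E(\z,\xi)$, where $E$ is continuous and $\|E\|\le\eta\|(\z,\xi)\|$. By Brouwer's theorem it has a solution of norm at most $R$. Therefore
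\begin{equation}\label{meet}
d_M(x,x')\le\frac{\|N^{-1}(x'-x)\|}{(1-\eta)(1-\rho^2)}
\end{equation}
for all sufficiently close $x,x'\in X$.

If $0\ne v\in T_xM$ and $F_M(v)<c$, choose a disk at $x$ with $du(0)e=rv$, $1/r<c$. Since $F_M$ is finite, there is a second disk at $x$ tangent to another complex line. Approximating the direct sum of their differentials by $N$, we find a set $X$ with
\begin{equation}\label{choice}
x\in X,\qquad\|N^{-1}v\|<c(1-\eta)(1-\rho^2).
\end{equation}
In particular the countably many sets $X$ cover the chart, so \eqref{choice} can also be achieved for $v=0$.

Now let $\g$ be an absolutely continuous path in the chart and let $f$ be as above. The function $f$ is continuous, and by \eqref{meet} it maps null sets to null sets. If $F_M(\dot\g(t))<c$, then \eqref{meet} and \eqref{choice} give a set $X\ni\g(t)$ and an integer $m$ such that
$$
|f(t')-f(t)|\le c|t'-t|\quad\text{whenever }\g(t')\in X,\ |t'-t|\le1/m .
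$$
Hence the set of these $t$ is covered by countably many sets on which $f$ is $c$-Lipschitz. By continuity they can be taken closed. So the outer measure of $f(Y)$ is at most $c|Y|$ for every measurable set $Y$ on which $F_M(\dot\g)<c$.

Let $G$ be an integrable majorant of $F_M(\dot\g)$. Applying the last estimate to the sets $\{j\ve\le G<(j+1)\ve\}$ we obtain
$$
f(1)\le|f([0,1])|\le\int G+\ve .
$$
Thus $f(1)\le L(\g)$. Subdivision of an arbitrary path gives $d_M\le\dac_M$, and Proposition~\ref{aver}(ii) gives the converse. For $n=1$ the proof is the same without the second disk.
\end{proof}

If $F_M$ is upper semicontinuous, smoothing of paths and Fatou's lemma show that piecewise $C^\infty$ paths also give $\bar d_M$. So Theorem~\ref{coin}(i) contains the coincidence theorems of \cite{Ro,Kr1,Kr2}.

\chapter{Surfaces and the square Dini condition}

In this chapter $n=1$. We use standard facts on planar quasiconformal maps, for which we refer to \cite{AIM}.

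Near any point of $M$ there is a coordinate $z$ in which $dz+\mu\,d\bar z$ is of type $(1,0)$, where $\mu$ has the regularity of $J$ and vanishes at this point. After a cutoff we may assume that $\mu$ is compactly supported in $\C$ and
$$
|\mu|\le1/10,\qquad|\mu(z)-\mu(z')|\le C\oo(|z-z'|).
$$
If $J$ is only assumed continuous, this holds with some modulus $\oo$. Let $\phi$ be a quasiconformal homeomorphism of $\C$ with $\bar\p\phi=\mu\,\p\phi$. The local coordinates $w=\phi(z)$ turn $M$ into a Riemann surface. By the chain rule for quasiregular maps, its holomorphic disks are exactly our pseudoholomorphic disks. Hence $d_M$ is the length pseudodistance of $\rho(w)|dw|$, where $\rho$ is the Poincar\'e density if the surface is hyperbolic and $\rho=0$ otherwise.

The coordinate $w$ need not be differentiable, so this does not yet compare $d_M$ with $\bar d_M$. We need to know how close $\phi$ is to an affine map at each scale.

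\begin{prop}\label{affine}
For all $a\in\C$ and all sufficiently small $r$, uniformly in $a$, there is $\lambda\in\C\setminus\{0\}$ such that $\Lambda v=\lambda(v+\mu(a)\bar v)$ satisfies
$$
[D\phi-\Lambda]_{B(a,4r)}\le\theta(r)|\lambda|,
\qquad
|\phi(x)-\phi(y)-\Lambda(x-y)|\le\theta(r)|\lambda|r
$$
for $x,y\in B(a,4r)$. Here $\theta(r)=C(\oo(\sqrt r)+r^{1/4})$.
\end{prop}

\begin{proof}
Use the variable $\z=(z-a+\mu(a)\overline{(z-a)})/r$. The disk $B(a,4r)$ goes into $\D_5$. The map $\phi$ becomes a map $\psi(\z)$ whose Beltrami coefficient is bounded by $k=C\oo(\sqrt r)$ on $\D_R$, $R=r^{-1/2}$. Let $\nu$ be this coefficient restricted to $\D_R$ and extended by zero. Let $g$ be the quasiconformal map of $\C$ with coefficient $\nu$ which fixes $0$ and $1$.

The normalized maps with coefficients $t\nu/k$, $|t|<1/2$, depend holomorphically on $t$ and are uniformly bounded on $\D_{10}$. By the Schwarz lemma, $|g-\id|\le Ck$ there. Since $(\bar\p-\nu\p)(g-\id)=\nu$, the interior $L^4$ estimate gives $[Dg-\id]_{\D_5}\le Ck$ for small $k$.

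On $\D_R$ we have $\psi=h\circ g$ with $h$ conformal. For small $r$ the map $g$ is $2$-quasiconformal, so $g(\D_R)\supset\D_{c\sqrt R}$. By Koebe's distortion theorem $h'=h'(0)(1+O(R^{-1/2}))$ on $g(\D_5)$. This proves the first inequality with $\lambda=h'(0)/r$. The second follows from Morrey's inequality after enlarging $C$.
\end{proof}

Carleson \cite{Ca} showed that a square Dini condition on the decay of the dilatation near a line gives absolute continuity on that line. We need a statement for arbitrary rectifiable paths. Its proof compares two measures on a tree of subarcs, in the spirit of Kakutani's theorem on product measures \cite{Kak}.

\begin{prop}\label{upper}
Let $\oo$ satisfy the square Dini condition. Let $\g:[0,l]\to\C$ be parametrized by arc length, and let $\phi\circ\g$ be differentiable almost everywhere. Then
$$
|\phi(\g(l))-\phi(\g(0))|\le\int_0^l|(\phi\circ\g)'|\,dt .
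$$
\end{prop}

\begin{proof}
After subdivision we may assume that Proposition~\ref{affine} holds with $\theta(r)\le1/10$ for all $r\le l$. We may also assume that $\g(l)\ne\g(0)$. For an interval $I=[s,t]$ put
$$
z_I=\g(t)-\g(s),\qquad\ell_I=|z_I|,\qquad m_I=|\phi(\g(t))-\phi(\g(s))| .
$$

\emph{Children of an interval.} Let $r=\ell_I>0$ and $a=\g(s)$, and take $\lambda$ and $\theta=\theta(r)$ from Proposition~\ref{affine}. Let $t^*$ be the first time in $I$ at which $|\g-a|=2r$, or $t^*=t$ if there is none. For $I^*=[s,t^*]$ we have
$$
\ell_{I^*}\ge\ell_I,\qquad m_{I^*}\ge m_I .
$$
Indeed, if $I^*\ne I$, then $m_{I^*}\ge1.7|\lambda|r$ while $m_I\le1.2|\lambda|r$.

Cut $I^*$ into consecutive intervals as follows. If the current point of the path is farther than $r/2$ from $\g(t^*)$, advance until the path first reaches distance $r/4$ from that point. Otherwise advance to $t^*$. We obtain finitely many intervals $K$, the children of $I$, with $r/4\le\ell_K\le r/2$. Put
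$$
\Sigma_I=\sum_Km_K\ge m_I .
$$
We claim that
\begin{equation}\label{step}
\sum_K\frac{(m_K/\Sigma_I)^2}{\ell_K}\le\frac{1+128\,\theta^2}{\ell_I}.
\end{equation}

Let $H=\sum\ell_K$ and $x=\ell_I/H\le1$. Denote by $\mathbb E$ the average over the children with weights $\ell_K/H$. Put
$$
a_K=\frac{m_K}{|\lambda|\ell_K},\qquad e_K=\frac{z_K}{\ell_K},\qquad e_*=\frac{z_{I^*}}{\ell_{I^*}} .
$$
Since $\sum z_K=z_{I^*}$, we have
$$
\mathbb E|e_K-e_*|^2=2-2\ell_{I^*}/H\le2(1-x).
$$
On the unit circle the function $b(v)=|v+\mu(a)\bar v|=|1+\mu(a)\bar v^2|$ is $\frac15$-Lipschitz. By Proposition~\ref{affine}, $|a_K-b(e_K)|\le4\theta$. Hence $\mathbb Ea_K\ge1/2$, and the variance of $a_K$ is at most
$$
\mathbb E(a_K-b(e_*))^2\le32\,\theta^2+\tfrac4{25}(1-x).
$$
The left side of \eqref{step} is therefore
$$
\frac1H\,\frac{\mathbb Ea_K^2}{(\mathbb Ea_K)^2}\le\frac x{\ell_I}\bigl(1+128\,\theta^2+(1-x)\bigr).
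$$
Since $x(2-x)\le1$, the claim follows.

\emph{Iteration.} Start from $I_0=[0,l]$ and take children repeatedly. Let $\mathcal G_k$ be the $k$-th generation. For $I\in\mathcal G_k$ we have $\ell_I\le2^{-k}l$, and $\g(I)$ has diameter at most $2^{3-k}l$. As $\g$ is not constant on any interval, $\max_{\mathcal G_k}|I|\to0$.

Define weights by $P_{I_0}=1$ and $P_K=P_Im_K/\Sigma_I$ for the children $K$ of $I$. Write $m=m_{I_0}$. By induction, $m_I\ge mP_I$ and
$$
\sum_{\mathcal G_k}P_I=1,\qquad
\sum_{\mathcal G_k}\frac{P_I^2}{\ell_I}\le\frac1{\ell_{I_0}}\prod_{j\ge0}\bigl(1+128\,\theta(2^{-j}l)^2\bigr).
$$
The product converges by the square Dini condition. Since $|I|\ge\ell_I$, the functions
$$
g_k=\sum_{I\in\mathcal G_k}\frac{P_I}{|I|}\,\mathbf 1_I
$$
have integral $1$ and are bounded in $L^2$. Inside $I\in\mathcal G_k$ we have $mg_k\le m_I/|I|$, so $\limsup mg_k\le|(\phi\circ\g)'|$ almost everywhere. Thus the positive part of $mg_k-|(\phi\circ\g)'|$ tends to zero almost everywhere. Being bounded in $L^2$, it tends to zero in $L^1$. Hence $m=\int mg_k\le\int|(\phi\circ\g)'|+o(1)$.
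\end{proof}

\begin{thm}\label{surf}
Let $n=1$. Then $\bar d_M\le d_M$ for every continuous $J$. If $J\in C^{0,\oo}$ with a square Dini modulus $\oo$, then $d_M=\bar d_M=\dac_M$.
\end{thm}

\begin{proof}
At almost every $z$ the map $\phi$ has an invertible differential. Then $\phi^{-1}$ is differentiable at $\phi(z)$, and so
$$
F_M(v)\le\rho(\phi(z))\,|D\phi(z)v|,\qquad v\in T_zM .
$$
Let $r=|b-a|$ be small. By Propositions~\ref{aver}(i) and~\ref{affine}, some broken line $\Gamma=\Gamma_s$, $|s|<\delta$, from $a$ to $b$ meets the exceptional set in zero length and satisfies
$$
\int|D\phi\,\dot\Gamma|\le\int|\Lambda\dot\Gamma|+\frac C\delta\,\theta(r)|\lambda|r
\le\Bigl(1+C\delta+\frac{C\theta(r)}\delta\Bigr)|\phi(b)-\phi(a)| .
$$
Apply this to consecutive points of a partition of a path which almost minimizes the $\rho$-length. Letting first the mesh and then $\delta$ tend to zero, we get $\bar d_M\le d_M$.

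Now let $\oo$ be square Dini. We must show that $d_M\le\dac_M$, and may assume that $\rho>0$. Let $\g$ be a path in a chart, parametrized by arc length, with $L(\g)<\infty$. For almost every $t$ there is a disk $u$ with $u(0)=\g(t)$ and $du(0)e=r\dot\g(t)\ne0$. For any such disk
$$
|\g(t+s)-u(s/r)|=o\bigl(|u(0)-u(s/r)|\bigr).
$$
Since $\phi$ is quasisymmetric, the same relation holds for the images of these three points. The function $h=\phi\circ u$ is holomorphic near $0$, so $\phi(\g(t+s))=h(s/r)+o(s)$. Thus $(\phi\circ\g)'(t)$ exists and equals $h'(0)/r$. The Schwarz lemma gives $\rho(h(0))|h'(0)|\le1$, and therefore
$$
\rho(\phi\circ\g)\,|(\phi\circ\g)'|\le F_M(\dot\g)\quad\text{almost everywhere}.
$$
In particular $(\phi\circ\g)'$ is integrable. Proposition~\ref{upper}, applied to all subintervals, shows that $\phi\circ\g$ is absolutely continuous. Its $\rho$-length is then at most $L(\g)$, as required.
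\end{proof}

\chapter{Coincidence and noncoincidence}

We now show that neither of the two conditions on $\oo$ can be weakened.

\begin{thm}\label{main}
Let $\oo$ be a modulus and $n\ge1$. Put $\kappa=2$ if $n=1$, and $\kappa=1$ if $n\ge2$.

{\rm(i)} If $\int_0^1\oo(t)^\kappa\,dt/t<\infty$, then $d_M=\bar d_M=\dac_M$ for every $(M^{2n},J)$ with $J\in C^{0,\oo}$.

{\rm(ii)} If the integral diverges, there is a structure $J\in C^{0,\oo}$ on a bounded domain $M\subset\C^n$ such that $(M,d_M)$ is isometric to the polydisk with its Kobayashi distance, while two distinct points of $M$ are joined by broken lines of arbitrarily small length $L$.
\end{thm}

Part (i) is contained in Theorems~\ref{coin} and~\ref{surf}. For part (ii) we normalize $\oo(1)=1$ and use two simple observations. First, concavity gives
\begin{equation}\label{conc}
\oo(s)\min(1,t/s)\le\oo(t).
\end{equation}
Second, if several functions have modulus of continuity $C\oo$ and the sets where they do not vanish are disjoint, then their sum has modulus $2C\oo$.

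\begin{proof}[Proof of {\rm(ii)} for $n\ge2$]
We use radial stretchings, which are the classical examples of nondifferentiable quasiconformal maps. For $k\ge2$ let $a_k=2^{-k}$, $\delta_k=8^{-k}$ and $B_k=B(a_k,\delta_k)$. These disks have disjoint closures. Put $b_k(t)=k^{-1}\oo(\min(t,\delta_k-t))\le1/2$ and
$$
\phi(a_k+\z)=a_k+\z\exp\int_{|\z|}^{\delta_k}\frac{b_k(t)}t\,dt,\qquad0<|\z|<\delta_k .
$$
Let $\phi$ be the identity at all other points. This is a quasiconformal homeomorphism of $\C$ which preserves each $B_k$. Its Beltrami coefficient on $B_k$ is
$$
\mu(a_k+\z)=-\frac{\z}{\bar\z}\,\frac{b_k(|\z|)}{2-b_k(|\z|)} .
$$
Let $\nu=k\mu$ on $B_k$ and $\nu=0$ elsewhere. Both $\mu$ and $\nu$ have modulus $C\oo$: use subadditivity of $\oo$ for the radial factor, \eqref{conc} for the angular factor, and the second observation. Since the Dini integral diverges, $\psi=\phi^{-1}$ satisfies
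\begin{equation}\label{flat}
\psi(a_k+\z)=a_k+o(\z).
\end{equation}

Define $J\in C^{0,\oo}$ by the $(1,0)$-forms
$$
dz_1+\nu(z_2)\,d\bar z_2,\quad dz_2+\mu(z_2)\,d\bar z_2,\quad dz_3,\ \dots,\ dz_n .
$$
Let $G=k(\id-\psi)$ on $B_k$ and $G=0$ elsewhere. Both $\sup_{B_k}|G|$ and $\|DG\|_{L^2(B_k)}$ are $O(k\delta_k)$, so $G$ is continuous and lies in $W^{1,2}$. From $\bar\p\psi=-\mu(\psi)\overline{\p\psi}$ we get $\bar\p G=\nu(\psi)\overline{\p\psi}$. Consider the homeomorphism
$$
\Psi(w)=\bigl(w_1-G(w_2),\ \psi(w_2),\ w_3,\dots,w_n\bigr),\qquad M=\Psi(\D^n).
$$

A map $u=\Psi\circ h$ is pseudoholomorphic if and only if $h$ is holomorphic. Indeed, the equation $\bar\p u_2+\mu(u_2)\overline{\p u_2}=0$ means that $h_2$ is holomorphic. In that case $G\circ h_2\in W^{1,2}_{\rm loc}$ and $\bar\p(G\circ h_2)=\nu(u_2)\overline{\p u_2}$. So the equation $\bar\p u_1+\nu(u_2)\overline{\p u_2}=0$ means that $h_1$ is holomorphic. Thus $\Psi$ is an isometry of Kobayashi distances.

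From now on we omit the coordinates $z_3=\dots=z_n=0$. For $0\le t\le1/2$, by \eqref{flat},
$$
\Psi(t,a_k-\z/2)=(t+k\z/2,\ a_k)+o(\z).
$$
Hence the vector $(1,0)$ has pseudonorm at most $2/k$ at $(t,a_k)$. The segment from $(0,a_k)$ to $(1/2,a_k)$ therefore has length at most $1/k$.

For $t=0$ and $t=1/2$ join $(t,0)$ to $(t,a_k)$ by letting $z_2$ run along the broken line $0$, $ia_k$, $a_k+ia_k$, $a_k$. It meets $\bigcup B_j$ only in a radius of $B_k$. Except at finitely many points of this path, $\Psi^{-1}$ is a local $C^1$ diffeomorphism. The image of the path under $\Psi^{-1}$ stays in a fixed compact part of $\D^n$ and has Euclidean length $O(a_k+k\delta_k)$. So its length $L$ is also $O(a_k+k\delta_k)$. Letting $k\to\infty$, we join $(0,0)$ to $(1/2,0)$ by broken lines of arbitrarily small length.
\end{proof}

The failure is not caused by admitting nonsmooth disks. If only one $B_k$ is used, then $\Psi$ and all pseudoholomorphic disks are of class $C^1$. The ends of the above segment still satisfy $\bar d_M\le1/k<\artanh\frac12=d_M$.

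For $n=1$ we adapt the four-interval pattern from Kahane's construction of smooth singular measures \cite{Kah}. For a horizontal segment $I\subset\C$ let $Q_I$ be the open square with diagonal $I$.

\begin{lem}
Let $\int_0^1\oo^2\,dt/t=\infty$, $|I_0|\le1$ and $0<\ve<1/10$. There is a $2$-quasiconformal homeomorphism $\phi$ of $\C$, equal to the identity outside a compact subset of $Q_{I_0}$, whose Beltrami coefficient has modulus $C\oo$ with an absolute constant $C$. It is a smooth local diffeomorphism outside a compact set $Z\subset I_0$ of zero length, and
$$
\int_{I_0}|\p_x\phi|\,dx\le5\ve|I_0| .
$$
\end{lem}

\begin{proof}
First let $I=[-2,2]$, with quarters $I_1,\dots,I_4$ from left to right. Put $V(z)=z+1$ on $\overline Q_{I_2}$ and $V(z)=1-z$ on $\overline Q_{I_3}$. Put $V=0$ on $\overline Q_{I_1}\cup\overline Q_{I_4}\cup\{|x|+|y|\ge3/2\}$. These three closed sets meet only at $-1,0,1$, at positive angles, and the values agree there. So $V$ is Lipschitz, and we extend it to a Lipschitz function on $\C$.

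For $0<\eta<1/10$ let $V_\eta$ be the convolution of $V$ with a radial mollifier of radius $\eta/4$. It is compactly supported in $Q_I$, and $|DV_\eta|\le C$, $|D^2V_\eta|\le C/\eta$. Define the children $I'_i$ of $I$ to be the intervals of length $1-\eta$ concentric with $I_i$. Then $V_\eta=V$ on each $Q_{I'_i}$.

Fix a small absolute constant $b_*$. For $0<b\le b_*$ the map $g=\id+bV_\eta$ is a smooth $2$-quasiconformal diffeomorphism of $\C$ with $|Dg|\le2$ and $g(Q_I)=Q_I$. On the four squares $Q_{I'_i}$ it is complex affine with derivatives
\begin{equation}\label{slopes}
1,\quad1+b,\quad1-b,\quad1 .
\end{equation}
Its Beltrami coefficient vanishes outside $Q_I\setminus\bigcup Q_{I'_i}$, is bounded by $Cb$, and has Lipschitz constant $Cb/\eta$. A similarity transfers this construction to any horizontal segment $I$. We denote the resulting map by $g_I$.

Start from $I_0$ and take children repeatedly. For the intervals of generation $m\ge0$, of common length $s_m$, use the parameters
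$$
\eta_m=2^{-m}\ve,\qquad b_m=b_*\,\oo(\eta_ms_m).
$$
By \eqref{conc} the coefficients of all the maps $g_I$ have modulus $C\oo$. Since $\eta_ms_m\ge16^{-m}\ve|I_0|$, we have $\sum b_m^2=\infty$.

Put $\lambda_{I_0}=1$, and give each child of $I$ the weight $\lambda_I$ multiplied by the corresponding number in \eqref{slopes}. As $\sqrt{1+b}+\sqrt{1-b}\le2-b^2/4$, the sums over generation $m$ satisfy
\begin{equation}\label{sums}
\sum\lambda_I|I|\le|I_0|,\qquad
\sum\sqrt{\lambda_I}\,|I|\le|I_0|\prod_{j<m}\Bigl(1-\frac{b_j^2}{16}\Bigr)\longrightarrow0 .
\end{equation}

Call $I$ active if $I$ and all its ancestors have weight greater than $\ve$. Let $\phi_0=\id$. Put $\phi_{m+1}=\phi_m\circ g_I$ on $Q_I$ for the active $I$ of generation $m$, and $\phi_{m+1}=\phi_m$ elsewhere. By induction, $\phi_m$ is complex affine with derivative $\lambda_I$ on each of these squares. So the coefficient of $\phi_m$ is the sum of the coefficients of the maps $g_I$ used so far. These are nonzero on disjoint sets, and $b_m\to0$. Hence the sums converge uniformly to a function of modulus $C\oo$, and $\phi_m$ converges to a quasiconformal map $\phi$ with this coefficient.

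Let $Z$ be the set of points lying in active intervals of all generations. It has zero length by \eqref{sums}. Near any point outside $Z$ the sequence $\phi_m$ is eventually constant. The set $I_0\setminus Z$ consists of the maximal inactive intervals, where $|\p_x\phi|\le\ve$, and of the gaps $I\setminus\bigcup I'_i$ of active intervals. The gaps of $I$ have total length $\eta_m|I|$, and $|\p_x\phi|\le2\lambda_I$ on them. By \eqref{sums} the integral is at most $(\ve+2\sum\eta_m)|I_0|=5\ve|I_0|$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)} for $n=1$]
For each $k\ge4$ cut the segment $[0,1/2]+i2^{-k}$ into intervals of length $2^{-k-2}$. Apply the lemma to each of them with $\ve=2^{-k}$. The corresponding squares are disjoint and lie in a fixed compact part of $\D$. So the maps combine into a quasiconformal homeomorphism $\phi:\D\to\D$ whose coefficient $\mu$ has modulus $C\oo$.

Let $M=\D$ carry the structure with $(1,0)$-form $dz+\mu\,d\bar z$. Then $\phi$ is an isometry from $d_M$ to $d_\D$. Consider the broken line $0$, $i2^{-k}$, $1/2+i2^{-k}$, $1/2$. At almost all its points $\phi$ is a local diffeomorphism, so that $F_M(v)\le C|D\phi\,v|$. On the vertical sides $\phi$ is the identity, and on the horizontal side the lemma applies. Hence the length of this line is $O(2^{-k})$.
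\end{proof}

For smooth structures it does not matter how smooth the paths in the definition of $\bar d_M$ are. Our last result shows that for H\"older structures it does.

\begin{thm}\label{paths}
Let $0<\alpha<1$. If $J\in C^\alpha$, then $d_M$ is the infimum of the lengths of piecewise $C^{1,\alpha}$ paths. For every $n\ge2$ there are $(M^{2n},J)$ with $J\in C^\alpha$ and points $p,q\in M$ such that, for every $\beta\in(\alpha,1]$, the infimum over piecewise $C^{1,\beta}$ paths is greater than $d_M(p,q)$.
\end{thm}

\begin{proof}
Disks are of class $C^{1,\alpha}$, so the first assertion follows from \eqref{schwarz} and Theorem~\ref{coin}.

For the second we change the smooth structure in the example of \cite{IPR,CP}. Theorem~1.1 of \cite{CP} gives a number $s_\alpha>0$ with the following property: if $h\in C(\overline\D)\cap C^1(\D)$, $\bar\p h=|h|^\alpha$ and $h(0)\ne0$, then $\sup|h|>s_\alpha$. Give $N=\D_{16}\times\D_{s_\alpha}\times\D^{n-2}$ the structure with $(1,0)$-forms
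$$
dz_1,\quad dz_2-|z_2|^\alpha d\bar z_1,\quad dz_3,\ \dots,\ dz_n .
$$
The disk $\z\mapsto(16\z,0,\dots,0)$ shows that the pseudodistance between $0$ and $(1,0,\dots,0)$ is at most $\artanh\frac1{16}<\frac1{12}$.

Let $u$ be a disk in $N$ with $|u_1'(0)|>12$. By Landau's theorem, a holomorphic map $f:\D\to\D$ with $f(0)=0$, $|f'(0)|=\delta>0$ has a holomorphic right inverse on $\D_{\delta^2/4}$ fixing $0$. Apply this to $f=(u_1-u_1(0))/32$. We find that a part of $u$ through its center is a graph over the closed unit disk about $u_1(0)$. The second component of the graph satisfies $\bar\p h=|h|^\alpha$ and $|h|<s_\alpha$, so $u_2(0)=0$. Therefore
\begin{equation}\label{off}
F_N(v)\ge|v_1|/12\quad\text{at all points with }z_2\ne0 .
\end{equation}

Let $U$ be a primitive of the Weierstrass function
$$
W(x)=\sum_{j\ge0}2^{-\alpha j}\cos2^jx,
$$
which is of class $C^\alpha$. The map $\Xi$ which adds $U(\operatorname{Re}z_1)+iU(\operatorname{Im}z_1)$ to $z_2$ is a $C^{1,\alpha}$ diffeomorphism. Let $M=\Xi(N)\subset\C^n$ carry the transported structure, which is of class $C^\alpha$. Let $p,q$ be the images of the two points above, and let $Y=\Xi(\{z_2=0\})$.

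We claim that every $C^{1,\beta}$ path $\g$ has $\dot\g_1=0$ almost everywhere on $\g^{-1}(Y)$. Otherwise we can use the real or imaginary part of $\g_1$ as a local parameter, and $U$ agrees with a $C^{1,\beta}$ function on a set of positive measure. Then $W$ agrees with a $\beta$-H\"older function on a set $E$ of positive measure. At a density point $x_0\in E$ the functions
$$
W_j(s)=2^{\alpha j}\bigl(W(x_0+2^{-j}s)-W(x_0)\bigr)
$$
tend to zero locally in measure and are bounded by $C|s|^\alpha$. Hence $\int W_j\chi\to0$ for every Schwartz function $\chi$. Choose $\chi$ so that $\int\chi(s)e^{i\tau s}ds$ equals $1$ at $\tau=1$ and vanishes outside $(1/2,2)$. Then $\int W_j\chi=\frac12e^{i2^jx_0}$, a contradiction.

By the claim and \eqref{off}, every piecewise $C^{1,\beta}$ path from $p$ to $q$ satisfies
$$
L(\g)\ge\frac1{12}\int|\dot\g_1|\ge\frac1{12}>d_M(p,q).
$$
\end{proof}

By Theorem~\ref{coin}, the inequality $\bar d_M(p,q)<d_M(p,q)$ is possible only if the pseudonorm is not locally bounded, and for $n\le2$ only if it takes the value $\infty$. We do not know whether it can occur for $n\ge3$ with a continuous structure whose pseudonorm is finite everywhere.

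\end{document}
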